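# Small exits in Hamiltonian systems: fractal dimension without chaos and maximal dimension near KAM tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Motter and Letelier conjectured that the dimension of the set of orbits avoiding a shrinking exit tends to the phase space dimension in chaotic systems, and that this set is not fractal in nonchaotic ones. We study both statements for symplectic maps of dimension $2n$ with a small round exit. For every nondegenerate integrable map, the singular set of the exit time has box-counting dimension exactly $2n-2/(n+1)$. This is not an integer for $n\ge2$. For a $C^\infty$-generic map and any exit centred on a nondegenerate KAM torus, the same set has Hausdorff dimension exactly $2n$. This holds for all small radii if $n\ge2$, and for a set of radii of density one if $n=1$. No hyperbolicity is assumed.

**Keywords:** chaotic scattering, exit time, fractal dimension, KAM tori.

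## 1. Introduction

One way to look for chaos in a closed system is to open an exit and measure the set of orbits that never leave. Motter and Letelier [1, 2] proposed that small exits typically separate systems into two classes:

a) If the closed system is chaotic, the dimension of this set tends to that of the phase space as the exit shrinks.

b) If it is not chaotic, the set has no fractal structure, and its dimension jumps from a smaller integer when the exit is closed.

Statement a) has since been established under hyperbolicity assumptions. Urbański [3] had already treated expanding circle maps, and Ferguson and Pollicott [4] found the rate of convergence for conformal repellers. For diffeomorphisms with a hyperbolic SRB measure, the relevant dimension estimates come from approximating horseshoes [5, 6]. These results do not apply to a general nearly integrable Hamiltonian system, where no such measure is known to exist.

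When KAM tori are present, Lau, Finn and Ott [7] argued from a model and from numerical evidence that the dimension is already maximal for a fixed exit (see also [8]). The closest rigorous result known to us is due to Gorodetski [9]. He obtained transitive sets of Hausdorff dimension two for generic large parameters of the standard map, and near conservative homoclinic tangencies on surfaces. His result does not connect these sets to a prescribed exit. For integrable systems, the statistics of hitting times of small targets are known [10], but we know of no computation of the dimension of the trapped set.

This leaves two questions:

(1) Is statement b) true for integrable systems?

(2) What is the dimension in a typical Hamiltonian system when the exit lies among the KAM tori?

We answer both for symplectic maps of dimension $2n$, which arise as Poincaré maps of flows with $n+1$ degrees of freedom. The exit $E$ is a small open ball. We measure the *singular set* $\Sigma(f,E)$ of points that never reach $E$ but are limits of points that do. Within the closure of the escaping region, this is the future invariant set of [1].

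Section 2 shows that integrable maps have box-counting dimension $2n-2/(n+1)$ (Theorem 1). Section 3 constructs horseshoes of almost maximal dimension that avoid a given exit but leak into it. Section 4 uses them to show that the dimension is generically $2n$ (Theorem 2). Definitions and conventions are collected in the appendix.

## 2. Fractal dimensions in integrable systems

Consider the integrable map

$$f_h(\theta,I)=(\theta+\nabla h(I),\,I)\tag{1}$$

in a nondegenerate action-angle chart. We use the frequency $y=\nabla h(I)$ as a coordinate and write $T_y$ for the corresponding torus.

We first describe a small exit. Fix $z$ in the chart and let $E=B_r(z')$, with $z'$ near $z$ and $r$ small. Near $z$, the squared distance to $z'$ is a smooth function of $(\theta,y)$ whose Hessian lies between two positive constants. Extend it to $\mathbb R^{2n}$ with this property, minimize over $\theta$, and subtract $r^2$. This gives a smooth function $g(y)$ with $c\le D^2g\le C$ and $\min g=-r^2$.

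The slice $E_y=E\cap T_y$ is nonempty exactly when $y$ belongs to the convex set $\Omega=\{g<0\}$. The Hessian bounds give, uniformly in $z'$ and $r$,

$$E_y\text{ contains a ball of radius }c|g(y)|^{1/2},\qquad \operatorname{diam}E_y\le C|g(y)|^{1/2},\tag{2}$$

$$\operatorname{diam}\Omega\le Cr,\qquad |\nabla g|\le Cr\ \text{ on }\Omega,\qquad |\nabla g|\ge cr\ \text{ on }\partial\Omega .\tag{3}$$

For $n\ge2$, the principal curvatures of $\partial\Omega$ therefore lie between $c/r$ and $C/r$.

**Theorem 1.** *Suppose that $f=f_h$ in a nondegenerate action-angle chart containing $z$. For every sufficiently small $r$, the set $\Sigma=\Sigma(f,B_r(z))$ satisfies*

$$D_H(\Sigma)=2n-1,\qquad D_c(\Sigma)=2n-\frac{2}{n+1}.$$

*For $n\ge2$ and small $\varepsilon$, the volume of its $\varepsilon$-neighbourhood lies between two positive multiples of $\varepsilon^{2/(n+1)}$.*

In the rest of this section, constants may depend on $r$. The first lemma is a classical transference estimate.

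**Lemma 1.** *If $y\in\Omega$ and some orbit on $T_y$ misses $E$, there is $k\in\mathbb Z^n\setminus\{0\}$ with $k\cdot y\in\mathbb Z$ and $|g(y)|\le C|k|^{-2}$.*

*Proof.* By (2), the orbit $\theta+jy$ misses a ball of radius $\rho=c|g(y)|^{1/2}$, centred at some $\theta_0$. Let $\chi$ be a smooth function of integral one supported in the unit ball. Put $L=\{k\in\mathbb Z^n:k\cdot y\in\mathbb Z\}$. Averaging the periodization of $\rho^{-n}\chi((\cdot-\theta_0)/\rho)$ along the orbit gives

$$0=1+\sum_{k\in L\setminus\{0\}}\hat\chi(\rho k)\,e^{2\pi i k\cdot(\theta-\theta_0)}.$$

Hence $L\ne\{0\}$. Let $K$ be the length of its shortest nonzero vector. The group $L$ is $K$-separated and $|\hat\chi(\xi)|\le C|\xi|^{-n-1}$, so the sum has modulus at most $C(\rho K)^{-n-1}$. Therefore $\rho K\le C$. ∎

**Lemma 2.** *Let $n\ge2$. For $w>0$ in a bounded range, $0<\eta\le1/2$ and $k\in\mathbb Z^n\setminus\{0\}$,*

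$$\operatorname{vol}\{y:\ |g(y)|\le w,\ \|k\cdot y\|\le\eta\}\le C\eta\left(w+\frac{\sqrt w}{|k|}\right).\tag{4}$$

*Proof.* On the hyperplane $k\cdot y=s|k|$, let $\mu(s)$ be the minimum of $g$, and let $A(s)$ be the $(n-1)$-volume of $\{|g|\le w\}$. The function $A$ vanishes outside a fixed bounded interval.

Along a ray of this hyperplane starting at the minimum, $g'\ge c\sqrt{g-\mu}$. The part of the ray where $|g|\le w$ thus has length at most $Cw(w+|\mu|)^{-1/2}$. The function $\mu$ is convex, has minimum $-r^2$, and has two zeros. Hence $|\mu(s)|\ge c\,d(s)$, where $d(s)$ is the distance to these zeros. Polar coordinates now give

$$A(s)\le Cw\,(w+d(s))^{-1/2}.$$

The right side has four intervals of monotonicity. Its maximum is $O(\sqrt w)$ and its integral over a bounded interval is $O(w)$. Consequently, for every $\sigma$,

$$\sum_{m\in\mathbb Z}A\left(\frac{m+\sigma}{|k|}\right)\le C\left(\sqrt w+w|k|\right).$$

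Integration over $|\sigma|\le\eta$, with $ds=d\sigma/|k|$, proves (4). ∎

*Proof of Theorem 1.* If $y\in\Omega$ is nonresonant, every orbit on $T_y$ exits. Such frequencies are dense, so $\Sigma$ consists of all trapped points of $\mathbb T^n\times\overline\Omega$. In particular it contains $\mathbb T^n\times\partial\Omega$. By Lemma 1, it lies in a countable union of smooth hypersurfaces. Thus $D_H(\Sigma)=2n-1$.

*The case $n=1$.* The trapped frequencies in $\Omega$ are rationals $p/q$ within $Cq^{-2}$ of an endpoint. Distinct rationals with denominators in $[K,2K]$ are at least $(2K)^{-2}$ apart. Each dyadic range of denominators therefore contributes a bounded number of frequencies. Those with $q>\varepsilon^{-1/2}$ lie within $C\varepsilon$ of an endpoint. The $\varepsilon$-neighbourhood of $\Sigma$ has area $O(\varepsilon\log(1/\varepsilon))$, and $D_c(\Sigma)=1$.

*Upper bound for $n\ge2$.* Put $K=\varepsilon^{-1/(n+1)}$, so that $\varepsilon\le K^{-2}$. Let $(\theta,y)$ be within $\varepsilon$ of $\Sigma$. By Lemma 1, either $|g(y)|\le CK^{-2}$, or there is $0<|k|\le K$ with

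$$|g(y)|\le C|k|^{-2},\qquad \|k\cdot y\|\le\varepsilon|k|.$$

By (3) and (4), the volume of these points is at most

$$CK^{-2}+C\sum_{0<|k|\le K}\frac{\varepsilon}{|k|}\le C\left(K^{-2}+\varepsilon K^{n-1}\right)\le C\varepsilon^{2/(n+1)}.$$

*Lower bound for $n\ge2$.* Let $K$ be a large integer and $w=aK^{-2}$. By (2), we can fix $a>0$ so that all slices with $-2w\le g<0$ have diameter at most $1/(2\sqrt nK)$. The layer $\{-w\le g\le-w/2\}$ has volume at least $cw$.

For each $y$ in this layer, Dirichlet's theorem gives $k$ with $0<|k|\le\sqrt nK$ and $\|k\cdot y\|\le K^{-n}$. By (4), the points for which one can take $|k|\le bK$ have volume at most

$$CK^{-n}\sum_{0<|k|\le bK}\left(w+\frac{\sqrt w}{|k|}\right)\le Cw\left(b^n+\frac{b^{n-1}}{\sqrt a}\right).$$

Fix $b>0$ so that this is less than half the volume of the layer.

Every remaining $y$ is within $\varepsilon_K=b^{-1}K^{-n-1}$ of a point $y'$ with $k\cdot y'\in\mathbb Z$. Since $\varepsilon_K=o(w)$, we have $-2w\le g(y')<0$. On $T_{y'}$ the quantity $k\cdot\theta \bmod 1$ is conserved, and on $E_{y'}$ it stays in an arc of length at most $1/2$. At least half of $T_{y'}$ therefore belongs to $\Sigma$.

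It follows that the $\varepsilon_K$-neighbourhood of $\Sigma$ has volume at least $cK^{-2}$. The ratios $\varepsilon_K/\varepsilon_{K+1}$ are bounded, so the lower bound holds for all small $\varepsilon$. ∎

For $n=2$, for example, the dimension is $10/3$. The fractal is made of resonant tori accumulating on the tori tangent to the exit. Those tangent tori also govern the nonintegrable case.

## 3. Horseshoes that leak into the exit

We begin with a planar example. It uses the rescaling of a return map near a homoclinic loop, in the spirit of [11]. Put $\Delta=[-1/20,1/20]$. For $m\ge2$, fix disjoint closed intervals $\Delta_0,\dots,\Delta_m$ of length $1/(30m)$ in its interior.

**Lemma 3.** *Let $\ell\ge\delta>0$ and $R=[-2\delta,\ell+\delta]\times[-\delta,\delta]$. Arbitrarily $C^\infty$-close on compact sets to the shear $(Q,P)\mapsto(Q+P,P)$, there is an area-preserving diffeomorphism $G$ with the following properties, for some integer $\nu$ and some coordinate patch $(u,t)\in(-1/2,1/2)^2$.*

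*(i) On $\Delta\times\Delta_i$, $1\le i\le m$, we have $G^\nu(u,t)=(t,\Psi(u,t))$, with $|\Psi|<1/2$ and $|\partial_u\Psi|+|\partial_t\Psi|<20m$. At the left end of $\Delta_i$ we have $\Psi<-1/20$, and at the right end $\Psi>1/20$. Up to time $\nu$, these orbits stay in $|Q|<2\delta$.*

*(ii) All forward orbits from $\Delta^2$ stay in the interior of $R$.*

*(iii) Every orbit from $\Delta\times\Delta_0$ visits $|Q-\ell|<\delta$.*

*The same $\nu$ can be used for any two given values of $\ell$.*

*Proof.* Choose a smooth potential $V$ that equals $-Q^2/2$ for $|Q|\le\delta/2$ and is negative on $(-\delta,0)\cup(0,\ell)$. Require it to have simple zeros at $-\delta$ and $\ell$, and to be positive outside $[-\delta,\ell]$ and constant near infinity. Its restriction to $Q\le\delta/2$ is taken independent of $\ell$.

Let $F$ be the time-one map of $H=P^2/2+\lambda^2V(Q)$. It tends to the shear as $\lambda\to0$. Fix a small $\lambda>0$. The level $H=0$ is a figure eight, and $\{H\le w_*\}$ lies in the interior of $R$ for small $w_*>0$.

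For small $w<0$, the orbit of energy $w$ along the left loop has period

$$T(w)=-\lambda^{-1}\log|w|+T_0(w),\tag{5}$$

with $T_0$ smooth up to $w=0$. Indeed, the orbit spends the time $2\lambda^{-1}\operatorname{arccosh}\big(\lambda\delta/\sqrt{8|w|}\big)$ in $Q\ge-\delta/2$, and the remaining time is smooth in $w$. For large $\nu$, define $w_\nu<0$ by $T(w_\nu)=\nu$. Then $w_\nu\to0$.

Near $(-\delta,0)$, use the energy $w$ and the flow time $t$ from $P=0$ as coordinates. On the flow box $|t|<1/2$, $|w|<w_*$, the area form is $\pm dt\wedge dw$. Choose a smooth function $\varphi$ of integral zero, compactly supported in $(-1/2,1/2)$, such that:

- $\varphi=-3$ on $\Delta_0$;
- $\varphi$ increases affinely from $-\lambda/4$ to $\lambda/4$ on each of $\Delta_1,\dots,\Delta_m$.

Multiply the Hamiltonian $\pm w_\nu\int_{-1/2}^t\varphi$ by a fixed cutoff in $w$. Its time-one map $\kappa$ is supported in the flow box and tends to the identity in $C^\infty$ as $\nu\to\infty$. Near $w=0$ it is

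$$\kappa(t,w)=(t,\,w+w_\nu\varphi(t)).$$

Set $G=F\circ\kappa$ and $u=t-\nu+T(w)$. By (5), $(u,t)$ are coordinates for large $\nu$, and

$$w/w_\nu=e^{\lambda(t-u)}+o(1)$$

in $C^1$ as $\nu\to\infty$. The set $\{H\le w_*\}$ is invariant, which gives (ii).

Let $w'=w+w_\nu\varphi(t)$. On $\Delta\times\Delta_i$ with $i\ge1$, we have $w'<0$. Define

$$\begin{aligned}\Psi=t+\nu-T(w')&=t+\lambda^{-1}\log\big(e^{\lambda(t-u)}+\varphi(t)\big)+o(1)\\&=2t-u+\varphi(t)/\lambda+O(\lambda)+o(1).\end{aligned}$$

Both errors are in $C^1$, with $m$ fixed. Here $|2t-u|\le3/20$, while $\varphi/\lambda$ runs from $-1/4$ to $1/4$ with slope $15m$. This gives the inequalities in (i) for small $\lambda$ and large $\nu$.

Since $|\Psi|<1/2$, the orbit is outside the flow box at times $1,\dots,\nu-1$. It returns at time $\nu$ with time coordinate $\Psi$. Its new $u$-coordinate is $\Psi-\nu+T(w')=t$. This proves (i).

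On $\Delta\times\Delta_0$ we have $w'>0$. The orbit follows the outside of the figure eight to the turning point near $(\ell,0)$, and receives no further kick on the way. Its steps in $Q$ are shorter than $\delta$, so (iii) holds. Finally, every sufficiently large $\nu$ works. ∎

We now place this example near a rational torus $T_y$ of the map (1). Let $q$ be the period of its points. An oriented straight segment $[p_0,p_1]\subset T_y$, with direction $v$, is a *link* for the exit $E$ if:

- the segment and its first $q-1$ images are disjoint embedded arcs;
- $v\cdot(D^2h)^{-1}v\ne0$;
- the orbit of $p_0$ misses $\overline E$, and $p_1\in E$.

Let $\mathcal G_j$ be the interior, in $\mathcal D\times M\times(0,\infty)$, of

$$\{(f,z,r):\ D_H(\Sigma(f,B_r(z)))>2n-1/j\}.$$

We identify a ball with the pair $(z,r)$.

**Proposition.** *Suppose that $f$ has the nondegenerate form (1) near a segment and its orbit, and that the segment is a link for every ball in a compact family $\mathcal K$. Fix $j$ and a neighbourhood $N$ of the orbit of the segment. There are Hamiltonian diffeomorphisms $\psi$, supported in $N$ and arbitrarily $C^\infty$-close to the identity, such that*

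$$\{f'\}\times\mathcal K\subset\mathcal G_j$$

*for every $f'\in\mathcal D$ that agrees with $f\circ\psi$ on $N$.*

*Proof. Product coordinates.* We use the Morse lemma as Burago, Chen and Ivanov do in [12]. The function $q\,(h(I)-y\cdot I)$ has a nondegenerate critical point at the action of $T_y$. In suitable coordinates $P(I)$, it equals a constant plus $\frac12\sum s_iP_i^2$, with $s_i=\pm1$. Lift the angles, measure them from $p_0$, and put $Q=(DP(I))^{-\mathsf T}\theta$. The coordinates $(Q,P)$ are symplectic, and $f^q$ becomes the product of the shears

$$(Q_i,P_i)\mapsto(Q_i+s_iP_i,\,P_i).$$

The direction of the link is not null for the form $\sum s_iQ_i^2$. Complete a multiple of it to an orthonormal basis for this form. After the corresponding linear symplectic change, $f^q$ is still a product of such shears, and the link is the segment $0\le Q_1\le\ell_1$ of the first axis.

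Choose $m$ with

$$n+\frac{n\log m}{\log(20m)}>2n-\frac1j.\tag{6}$$

Put $\ell_i=\delta$ for $i>1$, and let $\Pi$ be the product of the corresponding rectangles of Lemma 3. Take $\delta$ so small that:

- a box $\Pi'$ slightly larger than $\Pi$ embeds in $M$, and $\Pi',f\Pi',\dots,f^{q-1}\Pi'$ are disjoint subsets of $N$;
- the cube of half-width $4\delta$ about $p_0$ and its first $q$ images miss the closure of every ball in $\mathcal K$;
- the closed cube of half-width $2\delta$ about $p_1$ lies in every ball in $\mathcal K$.

Apply Lemma 3 in each factor with a common $\nu$, conjugating by $P_i\mapsto-P_i$ when $s_i=-1$. The map $f^{-q}\circ(G_1\times\dots\times G_n)$ is arbitrarily close to the identity on $\Pi'$. Cut off its generating function to obtain a Hamiltonian diffeomorphism $\psi$ that is supported in $\Pi'$ and agrees with this map on $\Pi$. Then $(f\psi)^q=G_1\times\dots\times G_n$ on $\Pi$.

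*Properties that persist.* In the product coordinates $(u,t)\in\mathbb R^n\times\mathbb R^n$, define

$$X_a=\Delta^n\times\Delta_{a_1}\times\dots\times\Delta_{a_n}\quad\big(a\in\{1,\dots,m\}^n\big),\qquad X_0=\Delta^n\times\Delta_0^n.$$

Let $\tilde f$ be close to $f'$, and let $E$ be close to a ball of $\mathcal K$. On each $X_a$, write $\Phi=\tilde f^{\,q\nu}=(U,\Psi)$. Lemma 3 and compactness give the following.

1. $U$ takes values in the interior of $\Delta^n$.
2. $\Psi_i<-1/20$ on the lower $t_i$-face of $X_a$, and $\Psi_i>1/20$ on the upper one.
3. $\Phi$ is $20m$-Lipschitz on $X_a$ in the maximum norm.
4. Orbits from $X_a$ miss $E$ up to time $q\nu$.
5. Every orbit from $X_0$ reaches $E$.

*Singular points.* Fix $u_0\in\Delta^n$ and an infinite sequence of symbols $a^0,a^1,\dots$ in $\{1,\dots,m\}^n$. For $l\ge1$, fix $t_l\in\Delta_0^n$. Consider the equations

$$u_i-U(u_{i-1},t_{i-1})=0\quad(1\le i<l),\qquad \Psi(u_i,t_i)-t_{i+1}=0\quad(0\le i<l),$$

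with $(u_i,t_i)\in X_{a^i}$. Pair the first equation with the unknown $u_i$ and the second with $t_i$. By properties 1 and 2, each component has opposite signs on the two faces of its paired variable. The Poincaré–Miranda theorem gives a solution. Its orbit follows the first $l$ symbols, enters $X_0$, and then exits.

Let $l\to\infty$ along a subsequence for which $t_0$ converges. The limit point follows the whole sequence, so it is trapped by property 4. It is also a limit of exiting points. Thus every sequence is followed by a point of $\Sigma(\tilde f,E)\cap\{u=u_0\}$.

*Dimension.* The boxes $X_a$ are a positive distance apart. By property 3, points whose sequences first differ at place $i$ are at least $c(20m)^{-i}$ apart. A subset of the slice $u=u_0$ of $\Sigma$ therefore has a Lipschitz map onto the full shift on $m^n$ symbols, with the metric $(20m)^{-i}$. That shift has Hausdorff dimension $n\log m/\log(20m)$.

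This bound holds for every $u_0\in\Delta^n$. A set whose slices have dimension at least $s$ over an $n$-dimensional cube has dimension at least $n+s$ [13, Theorem 7.7]. Inequality (6) completes the proof. ∎

## 4. Small exits in generic systems

We now take the centre $z$ to be a *KAM point*, as defined in the appendix. Every point of a smooth invariant Lagrangian torus with Diophantine rotation and nondegenerate Birkhoff normal form is such a point.

**Theorem 2.** *There is a residual set $\mathcal R\subset\mathcal D$ with the following property. For every $f\in\mathcal R$ and every KAM point $z$ of $f$, the equality*

$$D_H\big(\Sigma(f,B_r(z))\big)=D_c\big(\Sigma(f,B_r(z))\big)=2n$$

*holds*

*(a) for all sufficiently small $r$, if $n\ge2$;*

*(b) for all $r$ in a set of Lebesgue density one at $0$, if $n=1$.*

Fix the chart associated with $z$, with its constants $\gamma,\tau_0,\tau$ and the frequency $y_0$ of $z$. The description (2)–(3) of small balls applies in this chart. Call a ball *grazed* if $\partial\Omega$ meets $\mathrm{DC}(\gamma,\tau)$. This means that a KAM torus is tangent to it.

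**Lemma 4.** *If $n\ge2$, every sufficiently small ball $B_r(z')$ with $d(z,z')\le r$ is grazed. If $n=1$, the radii $r\in[\rho,2\rho]$ for which $B_r(z')$ is not grazed have measure $o(\rho)$, uniformly for $d(z,z')\le\rho$.*

*Proof.* All relevant frequencies lie within $Cr$ of $y_0\in\mathrm{DC}(2\gamma,\tau_0)$. If one of them satisfies $\|k\cdot y\|<\gamma|k|^{-\tau}$, then $\gamma|k|^{-\tau_0}\le Cr|k|$. Hence $1/r\le C|k|^{\tau_0+1}$. In particular $|k|\ge K(r)$, where $K(r)\to\infty$ as $r\to0$.

Magnify frequency space by $1/r$. For each such $k$, the excluded points lie in at most $C|k|$ slabs, of thickness

$$s=2\gamma|k|^{-\tau-1}/r\le C|k|^{\tau_0-\tau}=C|k|^{-2n-3}.$$

Suppose $n\ge2$. The magnified $\partial\Omega$ has area and principal curvatures between positive constants. It meets each slab in area at most $C\sqrt s$, for the following reason. The part where its normal is within $\sqrt s$ of $\pm k/|k|$ has area $O(s^{(n-1)/2})$. Elsewhere, the tangential gradient of $k\cdot y/|k|$ is at least $c\sqrt s$. The level sets bound convex sets of bounded diameter, so the coarea formula gives area $O(\sqrt s)$.

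The total excluded area is therefore at most

$$C\sum_{|k|\ge K(r)}|k|^{-n-1/2}.$$

This tends to zero, so some point of $\partial\Omega$ is not excluded.

If $n=1$, the total length of the magnified slabs tends to zero. By (3), the upper endpoint of $\Omega$ moves with speed $2r/|g'|\ge c$ as $r$ increases. This proves the second assertion. ∎

The next lemma makes the map exactly integrable around all the tangent tori at once.

**Lemma 5.** *Let $\Lambda$ be a compact set of actions such that $f-f_h$ is flat on $\mathbb T^n\times\Lambda$. An arbitrarily $C^\infty$-small Hamiltonian perturbation changes $f$, near $\mathbb T^n\times\Lambda$, into*

$$(\theta,I)\mapsto(\theta+\nabla h(I)+\beta(I),\,I),$$

*where $\beta$ is locally a gradient and is flat on $\Lambda$.*

*Proof.* Write $f_h^{-1}f(\theta,I)=(\theta',I')$. On a small neighbourhood of $\mathbb T^n\times\Lambda$, use $(\theta,I')$ as coordinates. The form

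$$\alpha=(I-I')\cdot d\theta+(\theta'-\theta)\cdot dI'$$

is closed because the map is symplectic, and it is flat on $\mathbb T^n\times\Lambda$.

Its average over $\theta$ is also closed. The $d\theta$-coefficients of that average are therefore locally constant, and so they vanish near $\Lambda$. It follows that

$$\alpha=dS+\beta(I')\cdot dI',$$

where $S$ has mean zero on each torus and $\beta\cdot dI'$ is closed. Both $S$ and $\beta$ are flat over $\Lambda$.

Take a cutoff $\chi_\delta(I')$ that equals one near $\Lambda$, is supported within distance $\delta$ of $\Lambda$, and has derivatives of order $l$ bounded by $C_l\delta^{-l}$. Flatness implies $\chi_\delta S\to0$ in $C^\infty$. For small $\delta$, the closed forms $\alpha-s\,d(\chi_\delta S)$, $0\le s\le1$, generate a small, compactly supported Hamiltonian deformation of the map. At $s=1$, the form equals $\beta\cdot dI'$ near $\mathbb T^n\times\Lambda$, as required. ∎

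After this perturbation we use the new frequency as the coordinate $y$ near $\Lambda$. It agrees with the old one to infinite order on $\Lambda$. Thus $\partial\Omega$ remains smooth there, and (2) and the gradient bounds in (3) remain valid.

*Proof of Theorem 2.* Let $Z$ run over the closures of a countable base of relatively compact open sets of $M$. Let $J\subset(0,\infty)$ run over closed intervals with rational endpoints, and let $\sigma$ be rational. Define

$$\begin{aligned}\mathcal U(Z,J,j)&=\{f:\ \{f\}\times Z\times J\subset\mathcal G_j\},\\ \mathcal V(Z,J,\sigma,j)&=\{f:\ \operatorname{Leb}\{r\in J:(f,z',r)\in\mathcal G_j\}>\sigma\ \text{ for all }z'\in Z\}.\end{aligned}$$

These sets are open, by compactness and, for $\mathcal V$, Fatou's lemma. Their boundaries are closed and nowhere dense. Let $\mathcal R$ be the complement of the union of these countably many boundaries. If $f\in\mathcal R$ is in the closure of one of these open sets, it belongs to that set.

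Fix $f\in\mathcal R$ and a KAM point $z$.

*Part (a).* Given a small $r$, Lemma 4 provides $Z\ni z$ and $J\ni r$ such that all balls in $Z\times J$ are grazed. We show that $f$ is in the closure of $\mathcal U(Z,J,j)$ for every $j$.

Apply Lemma 5 to the compact set of KAM tori tangent to these balls. The perturbed map is integrable over an open set $W$ containing their frequencies.

Take one ball $E$ of the family. The hypersurface $\partial\Omega$ meets $W$ and has positive dimension. Hence some hyperplane $y_i=p/q$, with $p,q$ integers and $q>0$, crosses $\partial\Omega$ transversally inside $W$. Choose a rational point $y\in\Omega\cap W$ on this hyperplane. By (2), we may take it so close to $\partial\Omega$ that $\operatorname{diam}E_y<1/q$.

On $T_y$, the quantity $q\theta_i\bmod1$ is conserved, and one of its level sets misses $\overline E$. Choose $p_0$ in that level set and $p_1$ in $E_y$. Keeping the angles of these two points, the same choice works for all nearby balls and all nearby rational $y$ in the hyperplane.

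We can thus cover $Z\times J$ by finitely many compact families and assign a different rational torus to each. On each torus, move $p_1$ slightly so that the direction $v$ of the segment satisfies $v\cdot(D^2h)^{-1}v\ne0$ and is not parallel to a rational vector. The latter condition makes the segment embedded and disjoint from its other images. It is then a link for its family.

Apply the Proposition in disjoint neighbourhoods of these tori. This gives maps of $\mathcal U(Z,J,j)$ arbitrarily close to $f$. Hence $f\in\mathcal U(Z,J,j)$ for every $j$, and $D_H(\Sigma(f,B_r(z)))=2n$.

*Part (b).* Fix a rational $\eta>0$. Let $\rho$ be a small power of $1/2$, let $J=[\rho,2\rho]$, and take a sufficiently small $Z\ni z$. By Lemma 4, for each $z'\in Z$ the grazed radii in $J$ have measure greater than $(1-\eta)\rho$. The grazed balls in $Z\times J$ form a compact family. Apply Lemma 5 as before.

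For each of these balls, $\Omega$ has an irrational endpoint in $W$. Its continued fraction convergents give rationals $p/q\in\Omega\cap W$ within $q^{-2}$ of that endpoint. By (2) and (3), the corresponding slices have length at most $C\sqrt r/q<1/(2q)$. By compactness, there are finitely many rational circles and a number $s>0$ such that every grazed ball has, on one of them, a slice of length in $[s,1/(2q)]$.

On each of these circles, taken modulo $1/q$, choose division points with spacing less than $s$. Remove their open $\delta$-neighbourhoods and orient the remaining arcs to the right. These arcs have disjoint orbits. Suppose that a slice of length in $[s,1/(2q)]$ has its left endpoint at least $2\delta$ from the division points. The arc containing this endpoint then starts outside the closed slice, modulo $1/q$, and ends inside the slice. One of its lifts is therefore a link for the ball.

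Each arc thus serves a compact family of balls. Different balls may require different lifts, but one perturbation serves them all. Indeed, the proof of the Proposition only needs one of the first $q$ images of a small cube about $p_1$ to lie in the ball. Apply it to all the arcs, in disjoint neighbourhoods of their orbits.

For fixed $z'$, the radius of a ball is the distance from $z'$ to the left endpoint of its slice. This is a Lipschitz function of that endpoint. The grazed radii left unserved therefore have measure $O(\delta)$, uniformly in $z'$.

For small $\delta$, this shows that $f$ is in the closure of $\mathcal V(Z,J,(1-2\eta)\rho,j)$. Hence it belongs to this set for every $j$. The sets $\mathcal G_j$ decrease with $j$, so $D_H(\Sigma(f,B_r(z)))=2$ on a subset of $J$ of measure at least $(1-2\eta)\rho$. Summing over dyadic intervals and letting $\eta\to0$ gives density one.

In both cases the box-counting dimension exists and equals $2n$, because the lower box-counting dimension is at least $D_H$. ∎

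## 5. Conclusions

The answer to question (1) is negative in dimension four and higher. Every nondegenerate integrable map has a singular set of noninteger box-counting dimension, for every centre in an action-angle chart and every small radius. The jump predicted in [1] does occur, and its size is exactly $2/(n+1)$. The prediction of an integer value survives for $n=1$, and in all dimensions for the Hausdorff dimension.

For question (2), a generic map has maximal dimension already for exits of positive size. When $n\ge2$, this proves the limit in statement a) at every KAM point, together with the stronger prediction of [7]. Such points fill most of the phase space of a nearly integrable system.

For $n\ge2$, small exits therefore distinguish integrable maps from their generic perturbations through the limit of the dimension. A noninteger value alone does not indicate chaos.

Genericity in Theorem 2 is in the sense of Baire category. The theorem does not cover centres off the KAM tori or, for $n=1$, the exceptional radii.

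## Appendix

(1) $M$ is a symplectic manifold of dimension $2n$ without boundary, with a smooth Riemannian distance $d$. The ball $B_r(z)$ is open. The space $\mathcal D$ consists of all smooth symplectic diffeomorphisms of $M$. If $M$ is exact, one may instead take the exact ones. It carries the $C^\infty$ topology on compact sets and is a Baire space.

(2) The *singular set* of an open exit $E$ is $\Sigma(f,E)=\partial\big(\bigcup_{i\ge0}f^{-i}E\big)$. The Hausdorff and box-counting dimensions are $D_H$ and $D_c$.

(3) A *nondegenerate action-angle chart* is a symplectic embedding in $M$ of $\mathbb T^n$ times an open ball, where $\mathbb T=\mathbb R/\mathbb Z$. It comes with a smooth function $h(I)$ whose gradient is a diffeomorphism onto its image.

(4) The distance from $x$ to $\mathbb Z$ is $\|x\|$, and

$$\mathrm{DC}(\gamma,\tau)=\{y:\ \|k\cdot y\|\ge\gamma|k|^{-\tau}\text{ for all }k\in\mathbb Z^n\setminus\{0\}\}.$$

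A function is *flat* on a set if it vanishes there with all its derivatives. The letters $c,C$ denote positive constants that may change between occurrences.

(5) A point $z$ is a *KAM point* of $f$ if it lies on a torus $T_{y_0}$ of a nondegenerate action-angle chart with the following properties, for some $\gamma,\tau_0>0$ and $\tau=\tau_0+2n+3$:

- $y_0\in\mathrm{DC}(2\gamma,\tau_0)$;
- $f-f_h$ is flat on every torus $T_y$ of the chart with $y\in\mathrm{DC}(\gamma,\tau)$.

The proofs use only this definition. The smooth KAM theorem supplies such a chart around every smooth invariant Lagrangian torus with Diophantine rotation and nondegenerate Birkhoff normal form. See [14] for flows and [15, 16] for maps. Flatness on the whole stated family follows by applying that theorem to $\mathrm{DC}(\gamma/2,\tau')$ with $\tau'$ large, since every point of $\mathrm{DC}(\gamma,\tau)$ is a density point of this larger set.

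## References

[1] A. E. Motter and P. S. Letelier, *Arbitrariness in defining fractal basins: Relations between open and closed systems*, arXiv:nlin/0101020.

[2] A. E. Motter and P. S. Letelier, *A fractal method for chaos in conservative closed systems of several dimensions*, arXiv:nlin/0101021.

[3] M. Urbański, *On Hausdorff dimension of invariant sets for expanding maps of a circle*, Ergodic Theory Dynam. Systems 6 (1986), 295.

[4] A. Ferguson and M. Pollicott, *Escape rates for Gibbs measures*, Ergodic Theory Dynam. Systems 32 (2012), 961.

[5] S. Campos and K. Gelfert, *Exceptional sets for nonuniformly hyperbolic diffeomorphisms*, arXiv:1801.00023.

[6] J. Wang, C. Qu and Y. Cao, *Dimension approximation for diffeomorphisms preserving hyperbolic SRB measures*, arXiv:2202.11395.

[7] Y.-T. Lau, J. M. Finn and E. Ott, *Fractal dimension in nonhyperbolic chaotic scattering*, Phys. Rev. Lett. 66 (1991), 978.

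[8] A. E. Motter, A. P. S. de Moura, C. Grebogi and H. Kantz, *Effective dynamics in Hamiltonian systems with mixed phase space*, arXiv:nlin/0503060.

[9] A. Gorodetski, *On stochastic sea of the standard map*, Comm. Math. Phys. 309 (2012), 155.

[10] C. P. Dettmann, J. Marklof and A. Strömbergsson, *Universal hitting time statistics for integrable flows*, arXiv:1606.04068.

[11] S. Gonchenko, D. Turaev and L. Shilnikov, *Homoclinic tangencies of arbitrarily high orders in conservative and dissipative two-dimensional maps*, Nonlinearity 20 (2007), 241.

[12] D. Burago, D. Chen and S. Ivanov, *Flexibility of sections of nearly integrable Hamiltonian systems*, arXiv:2009.11651.

[13] P. Mattila, *Geometry of Sets and Measures in Euclidean Spaces*, Cambridge University Press, 1995.

[14] J. Pöschel, *Integrability of Hamiltonian systems on Cantor sets*, Comm. Pure Appl. Math. 35 (1982), 653.

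[15] Z. Shang, *A note on the KAM theorem for symplectic mappings*, J. Dynam. Differential Equations 12 (2000), 357.

[16] G. Popov and P. Topalov, *From KAM tori to isospectral invariants and spectral rigidity of billiard tables*, arXiv:1602.03155.
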